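\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nw}{Nw}
\DeclareMathOperator{\Conv}{Conv}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{Thickened strata and the refined Izumi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Boucksom, Favre and Jonsson refined Izumi's inequality to a uniform
  Lipschitz estimate for quasimonomial valuations on a dual complex.
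  We give a short proof of their theorem that needs neither toroidal
  modifications nor convex analysis. It rests on one observation:
  a section that is nonzero on a thickening of a stratum stays nonzero
  on a thickening, of controlled size, of the next smaller stratum.
  The proof gives explicit constants and bounds all minimal exponents,
  not only the vertices of the Newton polyhedra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Fix an algebraically closed field $k$ of any characteristic, a normal
variety $Y$ over $k$ and a closed point $0\in Y$. The order $\ord_0(f)$
of a nonzero function $f\in\cO_{Y,0}$ is the largest integer $r$ such that
$f\in\fm_0^r$. A theorem of Izumi~\cite{Izu85}, extended by
Rees~\cite{Ree89} and reproved by H\"ubl and Swanson~\cite{HS01},
bounds each divisorial valuation centered at $0$ by a multiple of $\ord_0$.
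Boucksom, Favre and Jonsson~\cite{BFJ14} went further and controlled how
$v(f)$ moves with $v$. The purpose of this note is to give a short proof
of their result.

\medskip
Let $\pi\colon X\to Y$ be a projective birational morphism from a smooth
variety. Suppose that the scheme-theoretic fiber $Z=\pi^{-1}(0)$ is a
divisor whose components $E_i$, $i\in I$, have simple normal crossings,
and that each stratum $E_J=\bigcap_{j\in J}E_j$ is empty or irreducible.
The points of the dual complex $\D$ of $Z$ are quasimonomial valuations.
Give $\D$ a metric compatible with its affine structure.

\begin{thmA}[\cite{BFJ14}]
  For some constant $A>0$ and all nonzero $f\in\cO_{Y,0}$, the function
  $v\mapsto v(f)$ is concave on the faces of $\D$ and is
  $A\ord_0(f)$-Lipschitz on $\D$.
\end{thmA}

Expanding $f$ at the generic point of $E_J$ in equations of the $E_j$,
$j\in J$, gives a Newton polyhedron $\Nw(f,J)\subset\R^J$.

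\begin{thmAp}[\cite{BFJ14}]
  For some constant $A>0$ and all nonzero $f\in\cO_{Y,0}$, every vertex of
  every polyhedron $\Nw(f,J)$ has norm at most $A\ord_0(f)$.
\end{thmAp}

The main theorem of~\cite{BFJ14} makes no reference to $Y$. Let $X$ be any
smooth quasiprojective variety of dimension $n$, and $Z$ an effective
divisor with proper connected support, whose components satisfy the
conditions above. Let $M$ be a line bundle on $X$ that is ample on $Z$.
To an effective divisor $G$ defined near $Z$ we attach the function
$\chi(v)=v(G)$ on $\D$.

\begin{thmB}[\cite{BFJ14}]
  The function $\chi$ is concave on the faces of $\D$, and its Lipschitz
  constant on $\D$ does not exceed
  \begin{equation*}
    A\min_\D\chi+B\max_J|(G\cdot M^{n-|J|-1}\cdot E_J)|,
  \end{equation*}
  where $E_J$ runs through the strata of $Z$ of positive dimension, and
  $A$, $B$ are constants independent of $G$.
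\end{thmB}

We shall prove somewhat more. Expand a local equation of $G$ at the generic
point of $E_J$. Among the exponents that occur, call \emph{minimal} those
that are minimal for the componentwise order on $\N^J$. Let $\theta$ be the
maximum of $0$ and the numbers $(G\cdot M^{n-|J|-1}\cdot E_J)$.

\begin{thmBp}
  There are constants $A$ and $B$, independent of $G$, such that all
  coordinates of all minimal exponents of $G$ are at most
  $A\min_\D\chi+B\theta$.
\end{thmBp}

The constants are written down in~\eqref{eq:AB}. On each face, $\chi$ is
the minimum of the linear forms given by the minimal exponents, so
Theorem~B follows at once.

\medskip
The proof in~\cite{BFJ14} is modeled on~\cite[\S6]{BFJ16}. It bounds $\chi$
at the vertices by intersection theory, much as Izumi did, and then bounds
directional derivatives by induction on faces. For each derivative it builds
a projective subdivision of $\D$, passes to the associated toroidal
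modification~\cite{KKMS}, and compares $\mathbf{Q}$-divisors there.
A semicontinuity argument and a lemma on convex functions then recover the
Lipschitz constant. Recent work such as~\cite[\S2]{Li26} continues to draw
the estimate from~\cite{BFJ16}, and a tropical counterpart is proved
in~\cite[Appendix~A]{APW26}. We know of no earlier proof of Theorem~B that
avoids the toroidal step.

Our argument stays on $X$. An exponent $\le\alpha$ occurs in the equation
of $G$ exactly when $G$ does not contain the scheme
\begin{equation*}
  V_\alpha=\bigcap_{j\in J}(\alpha_j+1)E_j.
\end{equation*}
If $E_j$ is a further component meeting $E_J$ and $m$ is large, then
$\cO(G-(m+1)E_j)$ has no nonzero section on $V_\alpha$, for degree reasons.
Hence $G$ does not contain $V_\alpha\cap(m+1)E_j$ either. This one step,
repeated, yields both the bound at the vertices and the Lipschitz bound.

From~\cite{BFJ14} we keep the order of the induction and the use of degrees
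on strata. Minimal exponents were studied by Amini and Iriarte~\cite{AI22},
who showed that they are independent of the expansion and compatible with
projection to faces. The d\'evissage in Lemma~\ref{lem:van} is classical;
compare~\cite{Art66} for surfaces. Our contribution is to run the induction
on minimal exponents, by means of the schemes $V_\alpha$.

\medskip
Notation is set up in~\S\ref{sec:back}, and the schemes $V_\alpha$ are
discussed in~\S\ref{sec:thick}. Theorems~B and~B$'$ are proved
in~\S\ref{sec:proof}, and Theorems~A and~A$'$ in~\S\ref{sec:cons}.
No result of~\cite{BFJ14} is used, nor is Izumi's theorem.

\section{Background}\label{sec:back}
Until the end of~\S\ref{sec:proof}, $X$, $Z=\sum_{i\in I}b_iE_i$, $M$ and $G$
are as in Theorem~B. Shrinking $X$ around $Z$, we may assume that $G$ is
defined on $X$. We write $\N=\{0,1,2,\dots\}$.

\subsection{Dual complexes}
Call a nonempty subset $J\subset I$ a \emph{face} if $E_J\ne\emptyset$.
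Then $E_J$ is a smooth projective variety of dimension $n-|J|$, and its
generic point $\xi_J$ lies on no $E_j$ with $j\notin J$. We regard $\R^J$ as
a coordinate subspace of $\R^I$. The dual complex $\D$ is the union, over
all faces, of the simplices
\begin{equation*}
  \sigma_J=\Bigl\{t\in\R_{\ge0}^J\Bigm|\sum_{j\in J}b_jt_j=1\Bigr\}.
\end{equation*}
We denote its vertices by $e_i$. Since $Z$ is connected, so is the graph
formed by the vertices and edges of $\D$. Let $\ell$ be the diameter of
this graph.

A metric on $\D$ compatible with the affine structure is bounded below by a
positive multiple of $\|t-t'\|_1=\sum_i|t_i-t'_i|$. It is therefore enough to
prove Lipschitz estimates for the latter distance.

\subsection{Quasimonomial valuations}
Let $J$ be a face, and let $z_j$, $j\in J$, and $f$ be equations at $\xi_J$
for $E_j$ and $G$. A choice of coefficient field $\kappa$ identifies
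$\widehat{\cO}_{X,\xi_J}$ with $\kappa[[z_j\mid j\in J]]$, so that
\begin{equation}\label{eq:exp}
  f=\sum_{\beta\in\N^J}a_\beta z^\beta,\qquad a_\beta\in\kappa.
\end{equation}
If $t\in\R_{>0}^J$, then by definition of the quasimonomial valuation
$\val_t$ (see~\cite[\S3]{JM12}),
\begin{equation}\label{eq:chi}
  \chi(t)=\val_t(f)=\min\{\langle t,\beta\rangle\mid a_\beta\ne0\}.
\end{equation}
Together with $\chi(0)=0$, this defines $\chi$ on the union of the cones
$\R_{\ge0}^J$, which contains $\D$. We put
\begin{equation*}
  g_i:=\ord_{E_i}(G)=b_i\chi(e_i).
\end{equation*}

\subsection{Degrees}
For a face $J$ with $|J|<n$ and a divisor $D$ on $X$, consider the integer
\begin{equation*}
  \deg_J(D):=(D\cdot M^{n-|J|-1}\cdot E_J).
\end{equation*}
A nonzero effective divisor on $E_J$ has positive degree, because $M$ is
ample on $E_J$. Thus
\begin{gather}
  \deg_J(D)<0\ \Longrightarrow\ H^0(E_J,\cO(D))=0,\label{eq:neg}\\
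  \deg_J(E_j)\ge1\quad\text{if $j\notin J$ and $J\cup\{j\}$ is a face.}
  \label{eq:pos}
\end{gather}
Let $C\ge1$ and $\theta\ge0$ be the least integers such that, for all faces
$J$ with $|J|<n$,
\begin{equation}\label{eq:C}
  \sum_{i\in J}|\deg_J(E_i)|\le C
  \qquad\text{and}\qquad
  \deg_J(G)\le\theta.
\end{equation}
The constant $C$ does not involve $G$.

\section{Thickened strata}\label{sec:thick}
Let $J$ be a face. We order $\N^J$ componentwise. For $\alpha\in\N^J$ we write
$\|\alpha\|=\max_j\alpha_j$ and $\alpha\cdot E=\sum_{j\in J}\alpha_jE_j$.
Let $V_\alpha$ be the scheme-theoretic intersection of the divisors
$(\alpha_j+1)E_j$, $j\in J$. In particular $V_0=E_J$.

The scheme $V_\alpha$ is a local complete intersection in a smooth variety.
It is therefore Cohen--Macaulay and has no embedded
points~\cite[\S17]{Mat86}. As its support is irreducible,
\begin{equation}\label{eq:ass}
  \text{$\xi_J$ is the only associated point of $V_\alpha$.}
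\end{equation}

\subsection{A vanishing lemma}
Let $W=V_\alpha$ and $j\notin J$, or let $W=X$ and $j\in I$.
By~\eqref{eq:ass}, a local equation of $E_j$ is a nonzerodivisor on $W$.
For $p\ge1$ we thus have exact sequences
\begin{gather}
  0\to\cO_W(-pE_j)\to\cO_W\to\cO_{W\cap pE_j}\to0,\label{eq:seq1}\\
  0\to\cO_{W\cap E_j}(-pE_j)\to\cO_{W\cap(p+1)E_j}\to\cO_{W\cap pE_j}\to0.
  \label{eq:seq2}
\end{gather}

\begin{lem}\label{lem:van}
  Let $D$ be a divisor on $X$ and $\alpha\in\N^J$. If
  $H^0(E_J,\cO(D-\gamma\cdot E))=0$ for all $\gamma\in\N^J$ with
  $\gamma\le\alpha$, then $H^0(V_\alpha,\cO(D))=0$.
\end{lem}
\begin{proof}
  We use induction on $\sum_j\alpha_j$, the case $\alpha=0$ being the
  hypothesis. Choose $i\in J$ with $p:=\alpha_i>0$. Let $\alpha'$ and
  $\alpha''$ be obtained from $\alpha$ by changing $\alpha_i$ to $0$ and to
  $p-1$, respectively. Apply~\eqref{eq:seq2} to $E_i$ and to the intersection
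  $W$ of the $(\alpha_j+1)E_j$, $j\in J\setminus\{i\}$, with $W=X$ if $J=\{i\}$.
  This gives an exact sequence
  \begin{equation*}
    0\to H^0(V_{\alpha'},\cO(D-pE_i))\to H^0(V_\alpha,\cO(D))
    \to H^0(V_{\alpha''},\cO(D)),
  \end{equation*}
  whose outer terms vanish by induction.
\end{proof}

\subsection{Minimal exponents}
Let $s$ be the canonical section of $\cO_X(G)$, and define
\begin{equation*}
  \Gamma_J:=\{\alpha\in\N^J\mid s|_{V_\alpha}\ne0\}.
\end{equation*}
For faces $K\subset J$ and $\alpha\in\N^J$ we have
$V_\alpha\subset V_{\alpha|_K}$. Hence
\begin{equation}\label{eq:proj}
  \alpha\in\Gamma_J\ \Longrightarrow\ \alpha|_K\in\Gamma_K.
\end{equation}

\begin{lem}\label{lem:exp}
  In the notation of~\eqref{eq:exp}, $\alpha\in\Gamma_J$ if and only if
  $a_\beta\ne0$ for some $\beta\le\alpha$.
\end{lem}
\begin{proof}
  By~\eqref{eq:ass}, $s|_{V_\alpha}$ is nonzero if and only if its germ at
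  $\xi_J$ is nonzero. The local ring of $V_\alpha$ at $\xi_J$ is Artinian, so
  it equals $\kappa[[z]]/(z_j^{\alpha_j+1}\mid j\in J)$. The monomials
  $z^\beta$ with $\beta\le\alpha$ form a basis of this ring over $\kappa$.
\end{proof}

The minimal exponents of $G$ along $E_J$ are therefore the minimal elements
of $\Gamma_J$. Let $S_J$ be the set of these. Every element of $\Gamma_J$
dominates an element of $S_J$, and $S_{\{i\}}=\{g_i\}$.

\section{Proof of Theorem B}\label{sec:proof}
The following statement is a quantitative converse to~\eqref{eq:proj}.

\begin{prop}\label{prop:key}
  Let $J$ and $J\cup\{j\}$ be faces, with $j\notin J$. If $\alpha\in\Gamma_J$
  and $m=\theta+C\|\alpha\|$, then $(\alpha,m)\in\Gamma_{J\cup\{j\}}$.
\end{prop}
\begin{proof}
  Set $D=G-(m+1)E_j$. For $\gamma\le\alpha$ in $\N^J$, the
  inequalities~\eqref{eq:pos} and~\eqref{eq:C} give
  \begin{equation*}
    \deg_J(D-\gamma\cdot E)\le\theta-(m+1)+C\|\alpha\|=-1.
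  \end{equation*}
  By~\eqref{eq:neg} and Lemma~\ref{lem:van}, $H^0(V_\alpha,\cO(D))=0$.
  Now $V_{(\alpha,m)}=V_\alpha\cap(m+1)E_j$, so~\eqref{eq:seq1} shows that
  the restriction map
  \begin{equation*}
    H^0(V_\alpha,\cO(G))\to H^0(V_{(\alpha,m)},\cO(G))
  \end{equation*}
  is injective. Since $s$ is nonzero on $V_\alpha$, it is nonzero on
  $V_{(\alpha,m)}$.
\end{proof}

To iterate the proposition, define a nondecreasing sequence by
\begin{equation*}
  d_0:=\min_{i\in I}g_i,\qquad d_{r+1}:=\theta+Cd_r.
\end{equation*}

\subsection{The vertices}\label{sec:vert}
Suppose that $e_i$ and $e_j$ are joined by an edge. As $g_i\in\Gamma_{\{i\}}$,
Proposition~\ref{prop:key} gives $(g_i,\theta+Cg_i)\in\Gamma_{\{i,j\}}$.
By~\eqref{eq:proj}, $\theta+Cg_i\in\Gamma_{\{j\}}$, that is,
\begin{equation*}
  g_j\le\theta+Cg_i.
\end{equation*}
Each vertex can be reached in at most $\ell$ steps from one where $g_i=d_0$.
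Thus $g_j\le d_\ell$ for all $j\in I$.

\subsection{The higher faces}\label{sec:faces}
We show by induction on $|J|$ that
\begin{equation}\label{eq:bound}
  \|\beta\|\le d_{\ell+|J|-1}\qquad\text{for all $\beta\in S_J$}.
\end{equation}
The case $|J|=1$ is~\S\ref{sec:vert}. Let $|J|\ge2$, $\beta\in S_J$ and
$j\in J$, and put $K=J\setminus\{j\}$. By~\eqref{eq:proj}, $\beta|_K$ lies in
$\Gamma_K$, so there is $\alpha\in S_K$ with $\alpha\le\beta|_K$.
By Proposition~\ref{prop:key} and the induction hypothesis,
\begin{equation*}
  (\alpha,m)\in\Gamma_J,\qquad\text{where}\quad
  m=\theta+C\|\alpha\|\le d_{\ell+|J|-1}.
\end{equation*}
If $\beta_j>m$, then $(\alpha,m)$ is an element of $\Gamma_J$ strictly below
$\beta$, which contradicts the minimality of $\beta$. Hence $\beta_j\le m$.
As $j$ was arbitrary, \eqref{eq:bound} follows.

In particular each $S_J$ is finite, and all coordinates of its elements are
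at most $d_N$, where $N:=\ell+n-1$.

\subsection{The Lipschitz constant}\label{sec:lip}
For every face $J$ we have
\begin{equation}\label{eq:min}
  \chi(t)=\min_{\beta\in\Gamma_J}\langle t,\beta\rangle
  =\min_{\beta\in S_J}\langle t,\beta\rangle
  \qquad\text{for all $t\in\R_{\ge0}^J$}.
\end{equation}
Indeed, for $t\in\R_{>0}^J$ this follows from~\eqref{eq:chi} and
Lemma~\ref{lem:exp}. The case $t\in\R_{>0}^K$ with
$\emptyset\ne K\subset J$ reduces to the previous one, since $\Gamma_J$
projects onto $\Gamma_K$ by~\eqref{eq:proj} and Proposition~\ref{prop:key}.
The case $t=0$ is trivial.

By~\eqref{eq:min}, $\chi$ is concave and $d_N$-Lipschitz on each cone
$\R_{\ge0}^J$. Given $t\in\sigma_J$ and $t'\in\sigma_{J'}$, their
componentwise minimum $u$ belongs to both $\R_{\ge0}^J$ and $\R_{\ge0}^{J'}$.
Therefore
\begin{equation*}
  |\chi(t)-\chi(t')|\le d_N\bigl(\|t-u\|_1+\|t'-u\|_1\bigr)=d_N\|t-t'\|_1.
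\end{equation*}
Finally, by concavity, $\chi$ attains its minimum over $\D$ at some vertex
$e_i$, and $d_0\le g_i=b_i\min_\D\chi$. Solving the recursion for $d_N$ gives
\begin{equation}\label{eq:AB}
  d_N\le A\min_\D\chi+B\theta,\qquad
  A=C^N\max_ib_i,\quad B=\sum_{r=0}^{N-1}C^r.
\end{equation}
This proves Theorem~B$'$. Since $\theta$ is at most the maximum of the
$|\deg_J(G)|$, it also proves Theorem~B.\qed

\begin{rmk}
  Proposition~\ref{prop:key} can be sharp. Blow up the origin of $\A^2$,
  and then the point of the exceptional curve $E_1$ given by the direction
  $y=0$. Then $E_1^2=-2$ and $E_2^2=-1$, so $C=2$. Near $E_1\cap E_2$ we have
  $x=z_1z_2$ and $y=z_1z_2^2$. Let $G$ be the pullback of the cusp, with
  equation
  \begin{equation*}
    y^2-x^3=z_1^2z_2^4-z_1^3z_2^3.
  \end{equation*}
  Here $\theta=0$ and $g_1=2$. The proposition gives
  $(2,4)\in\Gamma_{\{1,2\}}$, whereas $(2,3)\notin\Gamma_{\{1,2\}}$.
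\end{rmk}

\begin{rmk}
  The Newton polyhedron of a series does not control its minimal exponents.
  For instance, $(2,2,p)$ is a minimal exponent of
  $z_1^3+z_2^3+z_1^2z_2^2z_3^p$, whose polyhedron is the same for all $p$.
  Because we bound all minimal exponents, the exponent $\alpha$
  in~\S\ref{sec:faces} need not be a vertex. This is why no convex analysis
  is required.
\end{rmk}

\section{Consequences of Theorem B}\label{sec:cons}
Now let $\pi\colon X\to Y$ be as in Theorem~A. We may assume that $Y$ is
affine, with ring $R$, so that $X$ is quasiprojective. Let $\fm\subset R$ be
the ideal of $0$; thus $\fm\cO_X=\cO_X(-Z)$. Since $Y$ is normal,
$H^0(X,\cO_X)=R$ and $Z$ is connected. Hence~\S\ref{sec:proof} applies, with
$M$ any ample line bundle.

Multiplying a nonzero $f\in\cO_{Y,0}$ by a unit changes none of the
quantities in Theorems~A and~A$'$, so we take $f\in R$. Let $G$ be the divisor
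of $f\circ\pi$. Then $\chi(v)=v(f)$, and $\theta=0$ because $G$ is principal.

\subsection{The order of vanishing}
It remains to compare $\min_\D\chi$ with $\ord_0(f)$. This comparison is
well known and goes back to Rees; see~\cite[\S4.1]{BFJ14}. We derive it from
Grothendieck's finiteness theorem~\cite[3.3.2]{EGA}, in the following form:
if $X$ is proper over a Noetherian ring $R$ and $\fm\subset R$ is an ideal,
then $\bigoplus_{q\ge0}H^0(X,\fm^q\cO_X)$ is a finitely generated graded
module over $\bigoplus_{q\ge0}\fm^q$.

\begin{lem}\label{lem:ord}
  There is an integer $c\ge0$ such that $\min_\D\chi\le(c+2)\ord_0(f)$ for all
  nonzero $f\in R$.
\end{lem}
\begin{proof}
  Choose $c$ so that the above module is generated in degrees at most $c$.
  Its graded pieces are contained in $H^0(X,\cO_X)=R$, so
  \begin{equation*}
    H^0(X,\cO_X(-qZ))\subset\fm^{q-c}\qquad\text{for $q\ge c$}.
  \end{equation*}
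  Put $r=\ord_0(f)$. If $r=0$, then $\chi=0$. Let $r\ge1$.
  If $\chi\ge r+c+1$ at every vertex, then $G\ge(r+c+1)Z$, and so
  $f\in\fm^{r+1}$, a contradiction. Hence $\min_\D\chi<r+c+1\le(c+2)r$.
\end{proof}

\subsection{Proof of Theorems A and A$'$}
With $A$ as in~\eqref{eq:AB}, Lemma~\ref{lem:ord} gives
\begin{equation*}
  d_N\le A(c+2)\ord_0(f).
\end{equation*}
By~\S\ref{sec:lip}, $\chi$ is concave on faces and $d_N$-Lipschitz, which is
Theorem~A. By Lemma~\ref{lem:exp},
\begin{equation*}
  \Nw(f,J)=\Conv(S_J)+\R_{\ge0}^J,
\end{equation*}
so the vertices of $\Nw(f,J)$ belong to $S_J$. Their coordinates are at most
$d_N$ by~\eqref{eq:bound}, which is Theorem~A$'$.\qed

\medskip
Corollaries~C, D and~E of~\cite{BFJ14}, on polynomials at infinity, mixed
multiplicities and linking numbers, are deduced there from Theorems~A and~B.
We do not repeat those deductions.

\end{document}
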